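\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\wt}{\widetilde{\otimes}}

\begin{document}

\title{A tensor norm that preserves unconditionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of whether some tensor norm, in the sense of Grothendieck, preserves unconditional bases. For each $n$ we give an explicit tensor norm of order $n$ such that the tensor product of any $n$ Banach spaces with $1$-unconditional bases has a $K_G^n$-unconditional basis, where $K_G$ is Grothendieck's constant. No tensor norm achieves a constant below $K_G^{n-1}$. The same norm preserves local unconditional structure and, up to isomorphism, Banach lattices. There are versions for symmetric tensor products and for ideals of polynomials, multilinear forms and operators. In contrast, we construct a reflexive space with an unconditional finite dimensional decomposition whose tensor square does not embed in a space with unconditional basis for any tensor norm.
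\end{abstract}

\maketitle

\section*{Introduction}

Tensor products tend to lose the unconditional structure of their factors. Gelbaum and Gil de Lamadrid \cite{GG} observed in 1961 that the monomials $e_i\otimes e_j$ form a conditional basis of $\ell_2\wt_\varepsilon\ell_2$. Kwapie\'n and Pe{\l}czy\'nski \cite{KP} proved that this space has no unconditional basis at all, and Gordon and Lewis \cite{GL} that it fails local unconditional structure. By the work of Pisier \cite{Pis} and Sch\"utt \cite{Sch}, extended to higher order and to symmetric products in \cite{DDGM}, a tensor product of spaces with unconditional bases has an unconditional basis only if the monomials are one. Later, Defant and Kalton \cite{DK} proved that the space of $n$-homogeneous polynomials, $n\ge2$, on an infinite dimensional space with unconditional basis never has such a basis.

It is natural to ask whether this is a defect of the usual norms or of the notion of tensor norm itself: \emph{is there a tensor norm $\alpha$ such that $E\wt_\alpha F$ has an unconditional basis whenever $E$ and $F$ do?} Most of the evidence has been negative. P\'erez-Garc\'ia and Villanueva \cite{PV04,PV05} showed that such a norm must be equivalent to $\varepsilon$ on $c_0$, to the Hilbert--Schmidt norm on $\ell_2$ and to $\pi$ on $\ell_1$, and that none of Grothendieck's natural norms qualifies. Carando and Galicer \cite{CG} proved that a norm satisfying none of these three equivalences destroys unconditionality for every space, and that this is the case for all nontrivial injective or projective norms.

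The closest positive result is due to Defant and P\'erez-Garc\'ia \cite{DP}. For the norm associated to multiple $1$-summing forms, tensor products of $\mathcal L_p$-spaces have local unconditional structure. That norm does not work for general spaces (Remark~\ref{multiple}). One can also force unconditionality with a crossnorm that depends on the chosen bases, but then the metric mapping property is lost. This is the approach of Karkri and Kabbaj \cite{KK}, who record the question above as open.

We answer it affirmatively, in every order $n$. Our norm $\kappa$ is given by a closed formula involving families of weighted Hilbert--Schmidt norms. If the factors have $1$-unconditional bases, the monomials form a $K_G^n$-unconditional basis of the product (Theorem~\ref{main}). There are also a self-dual tensor norm and an s-tensor norm with this property. The main ingredient is Grothendieck's inequality, in the form given to it by Krivine \cite{Kri} for Banach lattices. Its role is not an accident of the proof: we show that no tensor norm or s-tensor norm has a constant below $K_G^{n-1}$ (Theorem~\ref{optimal}). Thus $K_G$ is exactly the exponential growth rate of the best possible unconditionality constants.

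The result is not confined to bases. The $\kappa$-tensor product of Banach lattices is isomorphic to a Banach lattice, and $\kappa$ preserves local unconditional structure (Theorem~\ref{lattices}). This extends the conclusion of \cite{DP} from $\mathcal L_p$-spaces to the largest class for which it can hold. We also obtain a Banach ideal of polynomials whose component on $E$ has an unconditional basis whenever $E'$ has one.

Finally, we show that the theory stops short of finite dimensional decompositions. There is a reflexive space with an unconditional finite dimensional decomposition such that none of its tensor powers of order at least two, for any tensor norm, embeds in a space with such a decomposition (Theorem~\ref{fdd}).

\smallskip
We refer to \cite{DF} for tensor norms, to \cite{LT} for bases and lattices, and to \cite{DJT} for local unconditional structure.

\section{Preliminaries}

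The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $\langle\cdot,\cdot\rangle$ always denotes a bilinear pairing. Fix $n\ge2$. A \emph{tensor norm} $\alpha$ of order $n$ provides a norm on every product $\otimes_{j=1}^nE_j$ of Banach spaces. It is required that $\varepsilon\le\alpha\le\pi$ and that $\|T_1\otimes\dots\otimes T_n\|\le\|T_1\|\cdots\|T_n\|$ for all operators $T_j$ (the metric mapping property). It is \emph{symmetric} if it is invariant under permutations of the factors. An \emph{s-tensor norm} $\beta$ is defined in the same way on the symmetric products $\otimes^{n,s}E$, with the conditions $\varepsilon_s\le\beta\le\pi_s$ and $\|\otimes^{n,s}T\|\le\|T\|^n$. Completions are denoted by $\wt$.

Our norms are finitely generated. It is therefore enough to define them on finite dimensional spaces and to put, in general,
\[
\alpha(z;\otimes_jE_j)=\inf\{\alpha(z;\otimes_jM_j): M_j\subset E_j,\ \dim M_j<\infty,\ z\in\otimes_jM_j\}.
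\]
The dual norm $\alpha'$ is determined by $(\otimes_jM_j,\alpha')=(\otimes_jM_j',\alpha)'$ for finite dimensional $M_j$.

A \emph{coordinate lattice} is a space $E=\K^J$, with $J$ finite, whose norm satisfies $\|x\|\le\|y\|$ whenever $|x|\le|y|$. Its dual is again a coordinate lattice on $J$. A tensor product of coordinate lattices is a space of arrays $\K^{J_1\times\dots\times J_n}$, and we write $mz$ for the entrywise product of two arrays. Let $\chi(\alpha)\in[1,\infty]$ be the least constant such that
\[
\alpha(mz;\otimes_jE_j)\le\chi(\alpha)\,\|m\|_\infty\,\alpha(z;\otimes_jE_j)
\]
for all coordinate lattices $E_j$ and all arrays $m,z$. By duality, $\chi(\alpha')=\chi(\alpha)$. For an s-tensor norm we define $\chi(\beta)$ in the same way, with one lattice and symmetric arrays.

We say that $\alpha$ \textbf{preserves unconditionality} if $(\wt_jE_j,\alpha)$ has an unconditional basis whenever all the $E_j$ do, and similarly for s-tensor norms.

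\begin{remark}\label{reduction}\rm
If $\chi(\alpha)<\infty$, then $\alpha$ preserves unconditionality. Indeed, suppose that each $E_j$ has a $1$-unconditional basis. The spans of finitely many basis vectors are $1$-complemented coordinate lattices, so their tensor products are isometric subspaces of $(\wt_jE_j,\alpha)$. The union of these subspaces is dense. Hence the monomials form an unconditional basis with constant at most $\chi(\alpha)$. For bases with unconditionality constants $c_j$, renorming gives the bound $\chi(\alpha)c_1\cdots c_n$. The same argument applies to s-tensor norms.

The converse also holds. If $\chi(\alpha)=\infty$, take the $\ell_2$-sum of a sequence of coordinate lattices witnessing this. The monomials in its tensor power are not unconditional, so by \cite{Pis,Sch,DDGM} that power has no unconditional basis.
\end{remark}

Grothendieck's constant $K_G$, for the field $\K$, is the least number such that
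\begin{equation}\label{GT}
\Big|\sum_{p,q}S_{pq}\langle\xi_p,\eta_q\rangle\Big|\le K_G\,\|S:\ell_\infty\to\ell_1\|
\end{equation}
for all finite matrices $S$ and all vectors $\xi_p,\eta_q$ in the unit ball of $\ell_2$. We also use the following case of Ky Fan's lemma \cite[9.10]{DJT}. If every member of a convex cone of continuous affine real functions on a compact convex set has a nonnegative maximum, then there is a point at which all of them are nonnegative.

A \emph{weight} on a finite set $I$ is a vector $u\in[0,\infty)^I$. A \emph{weight set} is a nonempty compact convex set $U$ of weights. For $a\in\K^I$ put
\[
\|a\|_u=\Big(\sum_{i\in I}u_i|a_i|^2\Big)^{1/2},\qquad \|a\|_U=\max_{u\in U}\|a\|_u .
\]
Given weight sets $U_j$ on $I_j$ and an array $b\in\K^{I_1\times\dots\times I_n}$, put
\[
\|b\|_{U_1,\dots,U_n}=\max\{\|b\|_{u_1\otimes\dots\otimes u_n}:u_j\in U_j\}.
\]
All these seminorms depend monotonically on the moduli of the entries. If linear maps $T_j$ satisfy $\|T_ja\|_{v_j}\le c\|a\|_{u_j}$ for all $a$, then applying them one variable at a time gives
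\begin{equation}\label{HS}
\|(T_1\otimes\dots\otimes T_n)b\|_{v_1\otimes\dots\otimes v_n}\le c^n\,\|b\|_{u_1\otimes\dots\otimes u_n}.
\end{equation}

\section{Preservation of unconditionality}

Let $E$ be a finite dimensional normed space. We call a pair $(A,U)$ \emph{admissible} for $E$ if $U$ is a weight set on some finite set $I$, and $A:\K^I\to E'$ is a linear map with $\|Aa\|\le\|a\|_U$ for all $a$.

\begin{definition}
For finite dimensional spaces $E_1,\dots,E_n$ and $z\in\otimes_jE_j$, let
\[
\kappa(z)=\sup\big|\langle z,(A_1\otimes\dots\otimes A_n)b\rangle\big|,
\]
where the supremum is over all admissible pairs $(A_j,U_j)$ for $E_j$ and all arrays $b$ with $\|b\|_{U_1,\dots,U_n}\le1$.
\end{definition}

Observe that no basis of the spaces $E_j$ enters this definition.

\begin{theorem}\label{main}\textbf{Preservation Theorem:}
$\kappa$ is a symmetric tensor norm and $\chi(\kappa)\le K_G^n$. In particular, if $E_1,\dots,E_n$ are Banach spaces with $1$-unconditional bases, then the monomials form a $K_G^n$-unconditional basis of $(\wt_jE_j,\kappa)$.
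\end{theorem}

We need two lemmas. The first is the known extension of Grothendieck's factorization theorem to $2$-convex lattices, which goes back to Krivine and Maurey (see \cite{Kri} and \cite[II, 1.d and 1.f]{LT}). We include the proof to keep track of the constant.

\begin{lemma}\label{factor}
Let $U$ and $V$ be weight sets on $I$ and $J$.
\begin{enumerate}
\item If $\varphi$ is a linear form with $|\varphi(a)|\le\|a\|_U$ for all $a$, there is $u\in U$ such that $|\varphi(a)|\le\|a\|_u$ for all $a$.
\item If $B$ is a bilinear form with $|B(a,c)|\le\|a\|_U\|c\|_V$ for all $a,c$, there are $u\in U$ and $v\in V$ such that $|B(a,c)|\le K_G\|a\|_u\|c\|_v$ for all $a,c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite families $(a^r)$ in $\K^I$ and $(c^r)$ in $\K^J$, put $s_i=(\sum_r|a^r_i|^2)^{1/2}$ and $t_j=(\sum_r|c^r_j|^2)^{1/2}$. Note that $\|s\|_U^2=\max_{u\in U}\sum_r\|a^r\|_u^2$, and similarly for $t$.

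(1) Minkowski's inequality gives $(\sum_r|\varphi(a^r)|^2)^{1/2}\le\sum_i|\varphi(e_i)|s_i\le\|s\|_U$. Apply Ky Fan's lemma to the functions $u\mapsto\sum_r(\|a^r\|_u^2-|\varphi(a^r)|^2)$.

(2) The matrix $(s_iB(e_i,e_j)t_j)$ has norm at most $\|s\|_U\|t\|_V$ from $\ell_\infty$ to $\ell_1$. Use \eqref{GT} with the vectors $(a^r_i/s_i)_r$ and $(c^r_j/t_j)_r$, where $0/0=0$. We obtain
\[
\Big|\sum_rB(a^r,c^r)\Big|\le K_G\|s\|_U\|t\|_V\le\frac{K_G}2\max_{(u,v)\in U\times V}\sum_r\big(\|a^r\|_u^2+\|c^r\|_v^2\big).
\]
Ky Fan's lemma now gives $(u,v)$ such that $\operatorname{Re}B(a,c)\le\frac{K_G}2(\|a\|_u^2+\|c\|_v^2)$ for all $a,c$. Replace $(a,c)$ by $(\rho\zeta a,c/\rho)$ and optimize over $\rho>0$ and $|\zeta|=1$.
\end{proof}

The second lemma is in the spirit of Krivine's factorization through $2$-convex lattices. It says that, when $E$ is a lattice, any admissible pair can be replaced by one whose operator is the identity. What matters is that (2) compares individual weights, since such a comparison passes to tensor products.

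\begin{lemma}\label{key}
Let $E=\K^J$ be a coordinate lattice, let $(A,U)$ be admissible for $E$, and let $\theta>1$. There is a weight set $V$ on $J$ such that:
\begin{enumerate}
\item $(\mathrm{id},V)$ is admissible for $E$;
\item for each $v\in V$ there is $u\in U$ with $\|Aa\|_v\le\theta^2K_G\|a\|_u$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $D\subset\theta B_E$ such that $\|c\|_{E'}\le\max_{x\in D}|\langle x,c\rangle|$ for all $c$. Fix $x\in D$ and consider the bilinear form
\[
B(a,y)=\sum_{j\in J}x_jy_j(Aa)_j .
\]
Since $E$ is a lattice, $|B(a,y)|\le\theta\|a\|_U\|y\|_\infty$. The supremum norm is the norm given by the weight set of all probability vectors on $J$. Hence Lemma~\ref{factor} provides $u\in U$ and a probability vector $\lambda$ with $|B(a,y)|\le\theta K_G\|a\|_u\|y\|_\lambda$.

Take a strictly positive weight $\mu\ge\lambda$ with $\sum_j\mu_j\le\theta^2$, and define the weight $v^x$ by $v^x_j=\theta^2|x_j|^2/\mu_j$. The Cauchy--Schwarz inequality gives $|\langle x,c\rangle|\le\|c\|_{v^x}$ for all $c$. Moreover,
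\[
\|Aa\|_{v^x}=\theta\sup_{\|y\|_\mu\le1}|B(a,y)|\le\theta^2K_G\|a\|_u .
\]
Let $V$ be the convex hull of $\{v^x:x\in D\}$. Then (1) follows from the choice of $D$. Property (2) passes from the weights $v^x$ to their convex combinations, because squared seminorms depend linearly on the weights and $U$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking all index sets to be singletons and $U_j=\{1\}$, we see that $\kappa\ge\varepsilon$. Next, let $x_j\in B_{E_j}$ and let $(A_j,U_j)$ be admissible for $E_j$. By Lemma~\ref{factor}(1), the form $\varphi_j(a)=\langle x_j,A_ja\rangle$ is dominated by $\|a\|_{u_j}$ for some $u_j\in U_j$. So \eqref{HS} gives
\[
|\langle x_1\otimes\dots\otimes x_n,(\otimes_jA_j)b\rangle|=|(\otimes_j\varphi_j)b|\le\|b\|_{U_1,\dots,U_n}.
\]
Thus $\kappa\le\pi$, and $\kappa$ is a norm. If $T:E\to F$ is a contraction and $(A,U)$ is admissible for $F$, then $(T'A,U)$ is admissible for $E$. This yields the metric mapping property. Symmetry is clear.

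Now let the $E_j$ be coordinate lattices, let $z\in\otimes_jE_j$ and let $\|m\|_\infty\le1$. Fix admissible pairs $(A_j,U_j)$, an array $b$ with $\|b\|_{U_1,\dots,U_n}\le1$, and $\theta>1$. Let $V_j$ be given by Lemma~\ref{key}, and put $c=(\otimes_jA_j)b$. By Lemma~\ref{key}(2) and \eqref{HS},
\[
\|mc\|_{V_1,\dots,V_n}\le\|c\|_{V_1,\dots,V_n}\le(\theta^2K_G)^n .
\]
The pairs $(\mathrm{id},V_j)$ are admissible, so
\[
|\langle mz,c\rangle|=|\langle z,mc\rangle|\le(\theta^2K_G)^n\,\kappa(z).
\]
Taking the supremum and letting $\theta\to1$, we get $\kappa(mz)\le K_G^n\kappa(z)$. The last assertion follows from Remark~\ref{reduction}.
\end{proof}

\begin{corollary}\label{variants}
\begin{enumerate}
\item The restriction $\kappa_s$ of $\kappa$ to symmetric tensors is an s-tensor norm with $\chi(\kappa_s)\le K_G^n$.
\item There is a symmetric tensor norm $\alpha$ with $\alpha=\alpha'$ and $\chi(\alpha)\le K_G^n$.
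\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate, since $\varepsilon_s\le\varepsilon$ and $\pi\le\pi_s$ on symmetric tensors.

For (2) we use an averaging procedure like that of Asplund \cite{Asp}, working on finite dimensional spaces. Put $\alpha_0=\kappa$ and $\alpha_{k+1}=\frac12(\alpha_k+\alpha_k')$. These are symmetric tensor norms with $\chi(\alpha_k)\le K_G^n$. For $z\in\otimes_jE_j$ and $w\in\otimes_jE_j'$,
\[
|\langle z,w\rangle|^2\le\alpha_k(z)\alpha_k'(w)\,\alpha_k'(z)\alpha_k(w)\le\alpha_{k+1}(z)^2\alpha_{k+1}(w)^2 .
\]
Hence $\alpha_{k+1}'\le\alpha_{k+1}$, and so $(\alpha_k)_{k\ge1}$ decreases to a symmetric tensor norm $\alpha$ with $\chi(\alpha)\le K_G^n$. In each finite dimensional product the convergence is uniform on bounded sets, so $\alpha_k'\to\alpha'$. Therefore $\alpha=\frac12(\alpha+\alpha')$.
\end{proof}

On $2$-convex lattices the norm $\kappa$ is easy to compute.

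\begin{example}\rm
Let $E_j$ be a coordinate lattice whose norm is $\|\cdot\|_{W_j}$ for a weight set $W_j$. Then
\[
\|z\|_{W_1,\dots,W_n}\le\kappa(z)\le K_G^n\|z\|_{W_1,\dots,W_n}.
\]
For the first inequality, use the pairs with $A_ja=\sqrt{w_j}\,a$ and $U_j=\{(1,\dots,1)\}$, where $w_j\in W_j$. For the second, apply Lemma~\ref{factor}(2) to the forms $\langle x,A_ja\rangle$ and take Hilbertian tensor products. In particular, for $2\le p\le\infty$ and finitely supported $z$, the norm $\kappa(z;\otimes^n\ell_p)$ is equivalent to $\varepsilon(|z|^2;\otimes^n\ell_{p/2})^{1/2}$.
\end{example}

\begin{remark}\label{multiple}\rm
The norm studied in \cite{DP} does not preserve unconditionality. Up to duality, for $n=2$ it is $\nu(z)=\sup\|(S\otimes T)z\|_{\ell_1(\mathbb N^2)}$, where $S,T$ run over the contractions into $\ell_1$. Let $F=\ell_2^N(\ell_1^N)$ and $z=\sum_ke_k\otimes y_k\in\ell_1^d\otimes F$. Then $\nu(z)=\sup_T\sum_k\|Ty_k\|_1$.

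Summing the inner coordinates defines a contraction $F\to\ell_2^N$ which preserves the norm of positive vectors, and $\ell_2^N$ embeds almost isometrically in $\ell_1$. Consequently
\[
\sum_k\|y_k\|=\nu(|z|)\le\chi(\nu)\sup_T\sum_k\|Ty_k\|_1 .
\]
The seminorms $y\mapsto\|Ty\|_1$ form a convex set. If $\chi(\nu)$ were finite, the minimax theorem, applied on a fine net of the sphere of $F$, would embed $F$ in $\ell_1$ with distortion at most $2\chi(\nu)$. But the spaces $\ell_2^N(\ell_1^N)$ do not embed uniformly in $L_1$, by a theorem of Kwapie\'n and Sch\"utt \cite{KS} (see also \cite{NS}).
\end{remark}

We end the section by showing that the constant in Theorem~\ref{main} can be improved by at most one factor $K_G$. The idea is to realize $K_G^{n-1}$, approximately, as an eigenvalue.

\begin{theorem}\label{optimal}
Every tensor norm and every s-tensor norm $\alpha$ of order $n$ satisfies $\chi(\alpha)\ge K_G^{n-1}$. Thus, if $\chi_n$ is the infimum of $\chi(\alpha)$ over either class, then
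\[
K_G^{n-1}\le\chi_n\le K_G^n\qquad\text{and}\qquad\lim_{n\to\infty}\chi_n^{1/n}=K_G .
\]
\end{theorem}

\begin{proof}
Fix $0<\gamma<K_G$. Choose a contraction $S:\ell_\infty^N\to\ell_1^N$ and vectors $\xi_p,\eta_q$ for which the left side of \eqref{GT} is at least $\gamma$. Apply \eqref{GT} to the Kronecker power $S^{\otimes n}$ and the vectors $\xi_{p_1}\otimes\dots\otimes\xi_{p_n}$ and $\eta_{q_1}\otimes\dots\otimes\eta_{q_n}$. This gives $f,g$ in the unit ball of $\ell_\infty^{N^n}$ such that
\[
\lambda:=\langle f,S^{\otimes n}g\rangle\quad\text{satisfies}\quad|\lambda|\ge\gamma^n/K_G .
\]
Let $E=\ell_1^N(\ell_\infty^N)$, with norm $\sum_p\max_q|x_{pq}|$. Define $R:E\to E$ by
\[
(Rx)_{pq}=\sum_{p',q'}S_{pq'}\,x_{p'q'} .
\]
Then $\|Rx\|=\|S(\sum_{p'}x_{p'\cdot})\|_1\le\|x\|$. The arrays in $\otimes^nE$ are indexed by pairs $\mathbf p,\mathbf q\in\{1,\dots,N\}^n$. Put
\[
z_{\mathbf p\mathbf q}=(S^{\otimes n}g)_{\mathbf p},\qquad m_{\mathbf p\mathbf q}=f_{\mathbf p}\,g_{\mathbf q}.
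\]
We have $z\ne0$, $\|m\|_\infty\le1$ and
\[
\big(R^{\otimes n}(mz)\big)_{\mathbf p\mathbf q}=\sum_{\mathbf q'}(S^{\otimes n})_{\mathbf p\mathbf q'}\,g_{\mathbf q'}\sum_{\mathbf p'}f_{\mathbf p'}(S^{\otimes n}g)_{\mathbf p'}=\lambda z_{\mathbf p\mathbf q}.
\]
For a tensor norm $\alpha$ it follows that $|\lambda|\alpha(z)\le\alpha(mz)\le\chi(\alpha)\alpha(z)$. Letting $\gamma\to K_G$ gives the lower bound.

For an s-tensor norm, let $\iota_j$ be the $j$th inclusion of $E$ in $F=\ell_2^n(E)$. Let $\Theta:\otimes^nE\to\otimes^{n,s}F$ be $\iota_1\otimes\dots\otimes\iota_n$ followed by symmetrization. This map sends distinct monomials to distinct symmetric monomials, and it intertwines $R^{\otimes n}$ with $\otimes^{n,s}(R\oplus\dots\oplus R)$. So the same argument applies to the norm $\alpha\circ\Theta$.

The upper bounds come from Theorem~\ref{main} and Corollary~\ref{variants}.
\end{proof}

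Since $K_G>1$, no tensor norm preserves the $1$-unconditionality of the monomials. We do not know the exact value of $\chi_n$.

\section{Unconditionality in lattices and in ideals of polynomials and multilinear forms}

A Banach space $E$ has \emph{local unconditional structure} \cite{GL} if, for some constant $c$, the inclusion of each finite dimensional subspace of $E$ factors through a coordinate lattice with product of norms at most $c$. The infimum of these constants is denoted by $\Lambda(E)$. This property passes to duals and to complemented subspaces, and it implies the Gordon--Lewis property \cite[Chapter 17]{DJT}.

\begin{theorem}\label{lattices}
Let $\alpha$ be a tensor norm with $C=\chi(\alpha)<\infty$, for instance $\alpha=\kappa$, and let $Z=(\wt_jE_j,\alpha)$.
\begin{enumerate}
\item If the $E_j$ have local unconditional structure, then so does $Z$, and $\Lambda(Z)\le C\prod_j\Lambda(E_j)$.
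\item If the $E_j$ are Banach lattices, then $Z$ is $C$-isomorphic to a Banach lattice.
\end{enumerate}
\end{theorem}

For the second part we use the following lemma.

\begin{lemma}\label{bands}
Let $\alpha$ and $C$ be as above, and let the $E_j$ be Dedekind complete Banach lattices. For each $j$, let $(P_{j,s})_s$ be finitely many disjoint band projections on $E_j$ whose sum is the identity. Then, for every array $f$, the operator
\[
M_f=\sum_{s_1,\dots,s_n}f_{s_1\dots s_n}\,P_{1,s_1}\otimes\dots\otimes P_{n,s_n}
\]
has norm at most $C\|f\|_\infty$ on $(\otimes_jE_j,\alpha)$.
\end{lemma}

\begin{proof}
Let $z\in\otimes_jM_j$ with $M_j\subset E_j$ finite dimensional, and let $\eta>0$. We apply Freudenthal's spectral theorem to a basis of $M_j$. It yields a sublattice $F_j\subset E_j$ spanned by finitely many disjoint positive vectors, each in the range of a single $P_{j,s}$, and an operator $T_j:M_j\to F_j$ with $\|T_jx-x\|\le\eta\|x\|$.

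The $F_j$ are coordinate lattices, and $M_f$ acts on $\otimes_jF_j$ as entrywise multiplication by an array bounded by $\|f\|_\infty$. Hence
\[
\alpha\big(M_f(\otimes_jT_j)z;\otimes_jE_j\big)\le C\|f\|_\infty(1+\eta)^n\alpha(z;\otimes_jM_j).
\]
As $\eta\to0$, the tensor on the left tends to $M_fz$ in the projective norm. It remains to take the infimum over the subspaces $M_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
(1) Let $G\subset Z$ be finite dimensional and let $\eta>0$. Composing with an automorphism of $Z$ close to the identity, we may assume that $G$ lies in the algebraic tensor product. As the finite dimensional subspaces $M_j\subset E_j$ increase, the norms $\alpha(\cdot;\otimes_jM_j)$ decrease on $G$ to the norm of $Z$. By Dini's theorem we may choose the $M_j$ so that the inclusion $G\to(\otimes_jM_j,\alpha)$ has norm at most $1+\eta$.

Factor each inclusion $M_j\to E_j$ through a coordinate lattice $F_j$, with product of norms at most $\Lambda(E_j)+\eta$. Tensoring these factorizations, we factor $G\to Z$ through $(\otimes_jF_j,\alpha)$. The latter is $C$-isomorphic to a coordinate lattice, and (1) follows.

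(2) The underlying order is that of Fremlin's tensor product \cite{Fre}. Let $e=(e_1,\dots,e_n)$ with $0<e_j\in E_j$. By Kakutani's theorem, the principal ideal generated by $e_j$ can be identified with a space $C(K_j)$, with $e_j$ corresponding to $1$. Put $K_e=K_1\times\dots\times K_n$, and let $\iota_e:\otimes_jC(K_j)\to Z$ be the tensor product of the inclusions. We claim that
\begin{equation}\label{module}
\|\iota_e(fg)\|\le C\,\|f\|_{C(K_e)}\,\|\iota_eg\|\qquad\text{for }f,g\in\otimes_jC(K_j).
\end{equation}
By local reflexivity, $(\otimes_jE_j,\alpha)$ is an isometric subspace of $(\otimes_jE_j'',\alpha)$; this is the Embedding Lemma \cite[13.3]{DF}, applied in each variable. The inclusion of the ideal of $e_j$ in $E_j$ into its ideal in $E_j''$ is a unital lattice homomorphism, hence a composition operator. So in proving \eqref{module} we may assume that the $E_j$ are Dedekind complete. Then the $K_j$ are extremally disconnected. Approximating each factor in a fixed representation of $f$, we may further assume that $f$ is constant on the cells of a product of finite clopen partitions. Multiplication by the indicator of a clopen subset of $K_j$ is the restriction of a band projection on $E_j$. Thus \eqref{module} follows from Lemma~\ref{bands}.

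Taking $g=1$ shows that $\iota_e$ extends continuously to $C(K_e)$, and \eqref{module} then holds on all of $C(K_e)$. If $|v|\le|w|$ in $C(K_e)$, the functions $f_\eta=v\overline w/(|w|^2+\eta)$ are bounded by $1$, and $f_\eta w\to v$ uniformly as $\eta\to0$. Therefore
\begin{equation}\label{solid}
|v|\le|w|\quad\Longrightarrow\quad\|\iota_ev\|\le C\|\iota_ew\|.
\end{equation}

Suppose now that $e_j\le\tilde e_j$ for all $j$. The inclusions of the principal ideals are lattice homomorphisms. Equivalently, their adjoints send point evaluations to nonnegative multiples of point evaluations. Their injective tensor product $h:C(K_e)\to C(K_{\tilde e})$ has the same property, so it is a lattice homomorphism, and $\iota_{\tilde e}h=\iota_e$. The algebraic direct limit $L$ of the spaces $C(K_e)$ is therefore a vector lattice. It carries a linear map $\iota:L\to Z$ which has dense range and satisfies \eqref{solid}. Define
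\[
\rho(w)=\sup\{\|\iota v\|:v\in L,\ |v|\le|w|\}.
\]
By the Riesz decomposition property $\rho$ is a lattice seminorm, and $\|\iota w\|\le\rho(w)\le C\|\iota w\|$. The completion of $L/\ker\rho$ is a Banach lattice $C$-isomorphic to $Z$.
\end{proof}

We turn to ideals. Carando and Galicer \cite{CG} showed that many classical ideals of polynomials fail the Gordon--Lewis property on every space with unconditional basis. The norm $\kappa$ produces ideals with the opposite behavior. Consider the maximal ideals of multilinear forms and of polynomials
\[
\mathcal U^n(E_1,\dots,E_n)=(\otimes_jE_j,\kappa)',\qquad \mathcal Q^n(E)=(\otimes^{n,s}E,\kappa_s)'.
\]
Let $\mathcal R^n(E)$ be the range of the natural map from $(\wt^{n,s}E',\kappa_s)$ into the space $\mathcal P^n(E)$ of continuous $n$-homogeneous polynomials. Let $\mathcal A(E,F)$ be the range of $E'\wt_\kappa F\to\mathcal L(E,F)$. With the quotient norms, these are Banach ideals of polynomials and of operators, by the metric mapping property.

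\begin{corollary}
\begin{enumerate}
\item If $E_1,\dots,E_n$ are Banach lattices, then $\mathcal U^n(E_1,\dots,E_n)$ is isomorphic to a Banach lattice.
\item If $E,E_1,\dots,E_n$ have local unconditional structure, then so do $\mathcal U^n(E_1,\dots,E_n)$ and $\mathcal Q^n(E)$. In particular, both spaces have the Gordon--Lewis property.
\item If $E'$ and $F$ have unconditional bases, then the monomials form unconditional bases of $\mathcal R^n(E)$ and of $\mathcal A(E,F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The assertions on $\mathcal U^n$ follow from Theorem~\ref{lattices} by duality. Since $\kappa$ is symmetric, symmetrization is a norm one projection, so $\mathcal Q^n(E)$ is complemented in $\mathcal U^n(E,\dots,E)$. This proves (1) and (2).

In (3), the monomials are unconditional bases of $(\wt^{n,s}E',\kappa_s)$ and $E'\wt_\kappa F$. Their coefficient functionals are continuous for $\varepsilon_s$ and $\varepsilon$, which are the norms induced by $\mathcal P^n(E)$ and $\mathcal L(E,F)$. Hence the two natural maps are injective, and they are isometries onto $\mathcal R^n(E)$ and $\mathcal A(E,F)$.
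\end{proof}

We do not know whether some tensor norm preserves the Gordon--Lewis property for factors without local unconditional structure.

\section{Destruction of unconditional decompositions}

Every space with an unconditional finite dimensional decomposition embeds in a space with unconditional basis \cite[I, 1.g.5]{LT}. One might therefore expect Theorem~\ref{main} to extend to such decompositions. We show that a single space defeats all tensor norms.

For integers $p\ge2$ and $k\ge0$, define
\[
Y_{p,0}=\K,\qquad Y_{p,k+1}=\ell_p^p\otimes_\pi Y_{p,k},\qquad W_{p,k}=\ell_p\otimes_\pi Y_{p,k}.
\]
Here $p$ serves both as the exponent and as the dimension of $\ell_p^p$. The space $W_{p,k}$ is isomorphic to a finite power of $\ell_p$, and the subspaces $e_s\otimes Y_{p,k}$ form a $1$-unconditional decomposition of it. Let $X$ be the $\ell_2$-sum of all the spaces $W_{p,k}$, each repeated countably many times.

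\begin{theorem}\label{fdd}
The space $X$ is reflexive and has a $1$-unconditional finite dimensional decomposition. For every $n\ge2$, every tensor norm $\alpha$ and every s-tensor norm $\beta$ of order $n$, neither $(\wt^nX,\alpha)$ nor $(\wt^{n,s}X,\beta)$ is isomorphic to a subspace of a space with an unconditional finite dimensional decomposition.
\end{theorem}

The proof compares two estimates for the tensors
\[
\Delta_{p,k}=\sum_{i_1\le j_1,\ \dots,\ i_k\le j_k}(e_{i_1}\otimes\dots\otimes e_{i_k})\otimes(e_{j_1}\otimes\dots\otimes e_{j_k})\in Y_{p,k}\otimes Y_{p,k},
\]
where all indices lie in $\{1,\dots,p\}$ and $\Delta_{p,0}=1\otimes1$. The upper estimate iterates the triangle projection argument of Kwapie\'n and Pe{\l}czy\'nski \cite{KP}. The lower estimate is an instance of the theorem of Aubrun and M\"uller-Hermes \cite{AM} that the tensor radius of an operator on a Euclidean space is its nuclear norm. We give a direct proof of what we need.

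\begin{lemma}\label{triangle}
For every $p\ge2$,
\[
\liminf_{k\to\infty}\varepsilon(\Delta_{p,k};Y_{p,k}\otimes Y_{p,k})^{1/k}\ge\frac{\log p-1}{\pi}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_{p,1}=\sum_{r=1}^p\sigma_rf_r\otimes g_r$ be a singular value decomposition, with real orthonormal bases $(f_r)$ and $(g_r)$. The Hilbert matrix, with entries $1/(j-i)$ off the diagonal and zero on it, has norm at most $\pi$ on $\ell_2^p$. Pairing it with $\Delta_{p,1}$ gives
\[
\pi\sum_r\sigma_r\ge\sum_{1\le i<j\le p}\frac1{j-i}=\sum_{d=1}^p\frac{p-d}{d}\ge p(\log p-1).
\]

Next we choose signs $\theta_{\mathbf r}=\pm1$, for $\mathbf r\in\{1,\dots,p\}^k$, such that the $k$-linear form $\sum_{\mathbf r}\theta_{\mathbf r}\xi^1_{r_1}\cdots\xi^k_{r_k}$ on $\ell_2^p$ has norm $L_k$ with
\[
L_k^2\le c\,pk\log(5k),
\]
where $c$ is an absolute constant. This is the usual random choice. The unit sphere has a $1/(2k)$-net with at most $(5k)^{2p}$ points, and the norm of a form is at most twice its maximum modulus on $k$-tuples from the net. For independent random signs and a fixed $k$-tuple, the modulus exceeds $t$ with probability at most $4e^{-t^2/4}$. A union bound gives the signs.

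Define functionals on $Y_{p,k}$ by
\[
\Phi=\sum_{\mathbf r}\theta_{\mathbf r}\,f_{r_1}\otimes\dots\otimes f_{r_k},\qquad
\Psi=\sum_{\mathbf r}\theta_{\mathbf r}\,g_{r_1}\otimes\dots\otimes g_{r_k}.
\]
Since $\|\xi\|_2\le\sqrt p\,\|\xi\|_p$ on $\K^p$, both have norm at most $p^{k/2}L_k$. Therefore
\[
\Big(\sum_r\sigma_r\Big)^k=(\Phi\otimes\Psi)(\Delta_{p,k})\le p^kL_k^2\,\varepsilon(\Delta_{p,k}).
\]
Take $k$th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fdd}]
The first assertion is clear from the construction. By Floret's extension theorem \cite{Flo}, for each $\beta$ there is a tensor norm $\alpha$ such that $(\wt^nX,\alpha)$ embeds in $(\wt^{n,s}\ell_2^n(X),\beta)$. As $\ell_2^n(X)$ is isometric to $X$, it suffices to treat tensor norms. Restricting the last $n-2$ factors to a line, which is $1$-complemented, we may assume that $n=2$.

Suppose that $T:X\wt_\alpha X\to Z$ satisfies $\alpha(z)\le\|Tz\|\le C\alpha(z)$, where $Z$ has a $1$-unconditional finite dimensional decomposition. For $B\subset\mathbb N$, let $Q_B$ be the corresponding coordinate projection of $Z$. We will show that
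\begin{equation}\label{step}
\alpha(\Delta_{p,k+1})\le4C\,\alpha(\Delta_{p,k})\qquad(p\ge2,\ k\ge0),
\end{equation}
with the norms computed in the tensor squares of $Y_{p,k+1}$ and $Y_{p,k}$.

Fix $p$, $k$, a summand $W_{p,k}$ of $X$, and $\eta>0$. Let $J_s:Y_{p,k}\to X$ be given by $J_sy=e_s\otimes y$, and put
\[
w(s,t)=(J_s\otimes J_t)\Delta_{p,k}\in X\otimes X .
\]
For fixed $s$, the map $e_t\mapsto w(s,t)$ extends to a bounded operator on $\ell_p$. So $w(s,t)\to0$ weakly as $t\to\infty$, and the same holds with the variables interchanged. A gliding hump argument, carried out in the order $s_1,t_1,s_2,t_2,\dots$, now gives indices $s_1<\dots<s_p$ and $t_1<\dots<t_p$, and successive finite intervals $B_1<A_2<B_2<\dots<A_p<B_p$, such that
\begin{align*}
\|(I-Q_{B_j})Tw(s_i,t_j)\|&<\eta\quad\text{if }i\le j,\\
\|(I-Q_{A_i})Tw(s_i,t_j)\|&<\eta\quad\text{if }i>j.
\end{align*}
Let $B=\bigcup_jB_j$. By unconditionality, $\|(I-Q_B)Tw(s_i,t_j)\|<\eta$ for $i\le j$, and $\|Q_BTw(s_i,t_j)\|<\eta$ for $i>j$. Hence
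\begin{align*}
\alpha\Big(\sum_{i\le j}w(s_i,t_j)\Big)&\le\Big\|Q_BT\sum_{i,j}w(s_i,t_j)\Big\|+p^2\eta\\
&\le C\,\alpha\Big(\sum_{i,j}w(s_i,t_j)\Big)+p^2\eta .
\end{align*}
The full sum is the image of $\Delta_{p,k}$ under $(\sum_iJ_{s_i})\otimes(\sum_jJ_{t_j})$, and both operators have norm $p^{1/p}\le2$. So the right side is at most $4C\alpha(\Delta_{p,k})+p^2\eta$.

On the other hand, there is a contraction $X\to Y_{p,k+1}$ sending $e_{s_i}\otimes y$ to $e_i\otimes y$ for all $i$, and a similar one for the indices $t_j$. Their tensor product sends the triangular sum to $\Delta_{p,k+1}$. Letting $\eta\to0$, we obtain \eqref{step}.

It follows that $\varepsilon(\Delta_{p,k})\le\alpha(\Delta_{p,k})\le(4C)^k$ for all $p$ and $k$. Lemma~\ref{triangle} then gives $\log p-1\le4\pi C$ for every $p$, which is impossible.
\end{proof}

\end{document}
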